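\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\qed}{\hfill$\Box$\bigbreak}
\newcommand{\head}[1]{\medbreak\noindent{\bf #1}}

\begin{document}
\title{\bf A Complete Self-Linking Invariant of Virtual Knots and Links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsection*{\centering Abstract}
{\em We refine the odd writhe and the binary bracket invariant to a computable invariant that classifies virtual links, with any number of components, up to delta moves. The proof rests on an extension of Kuperberg's uniqueness theorem to links modulo arbitrary Brunnian local moves.} (AMS Subject Classification Number 57K12)

\section{Introduction}

In this paper we find the strongest form of Kauffman's self-linking invariants. Theorem 2 of \cite{K04} says that a virtual knot with non-zero odd writhe $J(K)$ is non-classical and chiral. It also says that a virtual link is non-classical when a ratio $\Lambda(L)$, derived from the binary bracket, differs from $1$.

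Classical knot theory tells us what the strongest form should be. Two classical links have the same linking numbers exactly when they are related by $\Delta$-moves \cite{MN}, and $J$ and $\Lambda$ are also unchanged by these moves. The best possible self-linking invariant is therefore one that determines a virtual link up to $\Delta$-moves. We construct such an invariant and denote it by $S(L)$.

For a knot it is defined as follows. Draw the knot on a closed surface $\Sigma$, and let $\kappa\in\pi_1\Sigma$ be its homotopy class. Each crossing $c$ determines a loop $x_c$, running from the undercrossing to the overcrossing. Form the sum
$$P=\sum_c {\rm sign}(c)\,x_c ,$$
omitting the loops that a curl can produce. If $\kappa$ and the loops that survive cancellation fit into a smaller surface, pass to that surface, cap its boundary and collect terms again. The triple $(\Sigma,\kappa,P)$ at which this process stops is $S(K)$. The odd writhe is the sum of the coefficients of the loops that have odd intersection number with $\kappa$.

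We prove that {\em two virtual links are $\Delta$-equivalent if and only if they have the same $S$}. We also determine the values of $S$ and give algorithms to compute and compare them. In particular, $S$ detects the non-classicality of every link that is not $\Delta$-equivalent to a classical link. See Theorem 2 of Section 3. The invariant determines all Vassiliev invariants of order one. For every $d$, it detects non-classicality and chirality for a knot that no Vassiliev invariant of order less than $d$ can tell from the unknot (Theorem 3).

There have been many refinements of \cite{K04}. They include the writhe, or affine index, polynomial \cite{CG,K13,ST}, Henrich's universal invariant of order one \cite{Hen}, and Rushworth's $2$-colour writhe of links \cite{Ru}. The odd writhe and the writhe polynomial are complete for special moves, the $\Xi$-moves and the shell moves, and those classifications have been carried to two components \cite{ST,NNS,MSW}.

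The closest earlier work is Nikonov's. He introduced the sum $P$, as the extended homotopy index polynomial, and showed that it classifies homotopic links up to $\Delta$-moves in a {\em fixed} thickened surface \cite[Theorem B.1]{N2}. That is Theorem 1 below. He also described the universal index of crossings on the minimal surface of a virtual link \cite{N1}. We know of no earlier classification of virtual knots up to $\Delta$-moves.

The missing step is to control the surface when $\Delta$-moves are mixed with the addition and removal of handles. Our Theorem 0 does this for all Brunnian moves at once, including Habiro's $C_k$-moves for every $k$. With no extra moves it is Kuperberg's theorem \cite{Kup}, and for crossing changes it is the known uniqueness theorem for flat virtual knots \cite{IMN}. For $k\ge3$ we obtain uniqueness of the surface, but no explicit classification.

Section 2 recalls the description of virtual links by surfaces. Section 3 defines $S$ and proves the classification. Section 4 gives examples. Section 5 shows that Vassiliev invariants of all orders together determine $S$, and supplies the algorithms.

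\section{Virtual Knot Theory}

Links are oriented and ordered, and have $\mu$ components. Surfaces are oriented and may be disconnected. Homeomorphisms and embeddings preserve orientation. For a compact surface $F$, let $\hat F$ be the closed surface obtained by capping each boundary circle with a disc. A link {\em lies over} $F$ if it is contained in the interior of $F\times I$.

A {\em local move} replaces a tangle of arcs in a ball by another such tangle, with corresponding arcs having the same ends. The move is {\em Brunnian} if the two tangles become isotopic rel boundary whenever a pair of corresponding arcs is deleted. The {\em $\Delta$-move} is the variant of the third Reidemeister move in which each of the three strands passes over one of the others and under the other. It is Brunnian, as are the crossing change and the $C_k$-moves of \cite{Hab}. The $C_2$-move generates the same equivalence as the $\Delta$-move.

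Fix a set $\mathcal M$ of Brunnian moves, possibly empty. For links in the same thickened surface, write $L\sim L'$ if they are related by isotopy and moves from $\mathcal M$. A {\em pair} $(\Sigma,L)$ is a closed surface together with a link in $\Sigma\times I$ whose projection meets every component of $\Sigma$. We identify pairs that differ by $\sim$ and by a homeomorphism of surfaces.

Suppose that $L\sim L_1$, where $L_1$ lies over a compact subsurface $F\subset\Sigma$ and its projection meets every component of $F$. We then call $(\hat F,L_1)$ a {\em reduction} of $(\Sigma,L)$. A reduction never raises the total genus, and
$$\chi(\hat F)-\chi(\Sigma)=2\sum_R\big(g(R)+b(R)-1\big),$$
where $R$ runs over the complementary regions of $F$, with genus $g(R)$ and $b(R)\ge1$ boundary circles. If every region is a disc, the pair is unchanged. Otherwise $\chi$ increases, and we call the reduction {\em proper}. Since $\chi\le2\mu$, every sequence of proper reductions terminates. A pair with no proper reduction is {\em irreducible}.

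\head{Theorem \cite{KK,CKS}.} {\em For empty $\mathcal M$, virtual links are the classes of pairs under the equivalence relation generated by reductions.}
\medbreak

The same then holds for virtual links modulo any $\mathcal M$. A local move on a virtual diagram takes place in a disc without virtual crossings, and this disc survives in the surface. Conversely, a ball in $\Sigma\times I$ can be isotoped to lie over a small disc, and we can draw that disc in the plane without virtual crossings.

One more piece of notation will be useful. Given $F\subset\Sigma$, enlarge each component $G$ of $F$ by those components of $\Sigma\setminus G$ that are discs. Let $F^+$ be the abstract disjoint union of the enlarged surfaces. Then $F\subset F^+\subset\hat F$, and each component of $F^+$ is $\pi_1$-injective in $\Sigma$.

A {\em Vassiliev invariant of order at most $k$} \cite{K99} is an invariant with values in an abelian group, whose alternating sum over all ways of switching any $k+1$ given classical crossings is zero.

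\section{The Self-Linking System}

Let $L$ be a link in $\Sigma\times I$. Parametrize the projection of its $i$-th component by a map $\gamma_i:\mathbb R\to\Sigma$ of period one. Put $z_i=\gamma_i(0)$, and let $\kappa_i\in\pi_1(\Sigma,z_i)$ be the class of $\gamma_i[0,1]$. Let $X_{ij}$ be the set of homotopy classes of paths from $z_i$ to $z_j$, with the identifications
$$g=\kappa_i^a\,g\,\kappa_j^b\quad(i\ne j),\qquad g=\kappa_i^a\,g\,\kappa_i^{-a}\quad(i=j),\qquad a,b\in\Z.$$
Let $X$ be the disjoint union of the $X_{ij}$. It has an involution, given by $g^*=g^{-1}$ for $i\ne j$ and $g^*=\kappa_ig^{-1}$ for $i=j$. The classes $1$ and $\kappa_i$ in $X_{ii}$ are called {\em trivial}. Let $A$ be the free abelian group on $X$ with the trivial classes set equal to zero.

A {\em cord} is an arc in $\Sigma\times I$ that meets $L$ exactly in its ends. Suppose it runs from parameter $s$ on component $i$ to parameter $t$ on component $j$, and projects to the path $\alpha$. Its {\em class} is
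$$\gamma_i[0,s]\;\alpha\;\gamma_j[0,t]^{-1}\in X_{ij},$$
where for $i=j$ we choose the parameters with $t<s<t+1$. The identifications above record the effect of changing the parameters by integers. Thus $X$ is the set of homotopy classes of cords, where the two ends may slide along $L$ but may not meet. Reversing a cord applies $*$.

For a crossing $c$ of a diagram on $\Sigma$, let $x_c$ be the class of the vertical cord from the upper strand to the lower one. Define
$$P(L)=\sum_c{\rm sign}(c)\,x_c\in A.$$
The crossing of a curl has trivial class. The two crossings of a second Reidemeister move have equal classes and opposite signs. In a third Reidemeister move or a $\Delta$-move, every crossing keeps its class and its sign. Hence these moves preserve $P$.

A crossing change can be made along any cord, with either sign $\epsilon$. Here $\epsilon=+1$ means that a negative crossing becomes positive. If the cord has class $x$, the effect is
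\begin{equation}\label{cc}
P\longmapsto P+\epsilon\,(x+x^*).
\end{equation}

A {\em system} is a triple $(\Sigma,\kappa,P)$ of the following kind. The surface $\Sigma$ is closed, and $\kappa=(\kappa_1,\dots,\kappa_\mu)$ is a list of classes of based loops, at least one in each component of $\Sigma$. The element $P\in A$ differs from $P(L_0)$ by an integer combination of elements $x+x^*$, where $L_0$ is a link representing $\kappa$. By (\ref{cc}), the choice of $L_0$ does not matter. Every link in $\Sigma\times I$ that forms a pair has a system.

Moving the base points along paths $\eta_i$ replaces $\kappa_i$ by $\eta_i^{-1}\kappa_i\eta_i$ and $g\in X_{ij}$ by $\eta_i^{-1}g\eta_j$. We identify systems that differ by such a change and by a homeomorphism, and call them {\em isomorphic}.

A subsurface $F$ {\em carries} a system if, after moving the base points, each component of $F$ contains a base point, and the $\kappa_i$ and all classes occurring in $P$ are represented by paths in $F$. Reading these paths in $\hat F$ gives a {\em reduction} of the system. The representing paths do not matter, because the set $X$ formed in $F^+$ injects into the set $X$ formed in $\Sigma$. Proper reductions and irreducibility are defined as for pairs.

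For a virtual link $L$, take the system of any diagram of $L$ on a surface, and reduce it until it is irreducible. The result is the {\em self-linking system} $S(L)$. Its invariance comes from the following theorem.

\head{Theorem 0.} {\em For every set $\mathcal M$ of Brunnian moves, each virtual link modulo $\mathcal M$ is represented by exactly one irreducible pair. Every sequence of proper reductions that starts from a representative and cannot be continued ends at this pair.}

\head{Proof of Theorem 0.} As in \cite{Kup}, it suffices to show that any two reductions of a pair have a common reduction. Induction on $2\mu-\chi(\Sigma)$ then shows that each pair has a unique irreducible descendant. This descendant is unchanged by reductions, so it is an invariant. We find the common reduction in a fibre product of coverings, a device familiar from the theory of free groups \cite{Sta}.

Let $L_1\sim L_2$ in $\Sigma\times I$, where $L_k$ lies over $F_k$. Let $p_k:\Sigma_k\to\Sigma$ be the disjoint union of the coverings that correspond to the fundamental groups of the components of $F_k^+$. Then $F_k^+$ lifts to $\Sigma_k$, and $\Sigma_k$ is this copy of $F_k^+$ with open collars attached to its boundary. So we may regard
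$$F_k\subset F_k^+\subset\Sigma_k\subset\hat F_k .$$
Let $Z_k\subset\Sigma_k$ consist of one interior point from each disc added to $F_k$ in forming $F_k^+$. Then $\Sigma_k\setminus Z_k$ is $F_k$ with open collars attached. Form
$$W=\{(u_1,u_2)\in\Sigma_1\times\Sigma_2:\ p_1(u_1)=p_2(u_2)\}.$$
The projections $q_k:W\to\Sigma_k$ are coverings.

Regard the equivalence from $L_1$ to $L_2$ as a homotopy, with each move performed inside its ball. {\em Every lift of this homotopy to a covering is again an equivalence.} Indeed, isotopies lift to isotopies, and the ball of a move lifts to disjoint balls. If one of these contains all the lifted arcs, we see the same move again. Otherwise each contains a proper subset of the arcs, and the Brunnian property makes the change an isotopy.

Lift the homotopy to $\Sigma_1\times I$ so that it starts at the copy of $L_1$ over $F_1$. Lift it to $\Sigma_2\times I$ so that it ends at the copy of $L_2$ over $F_2$. Together these define a lift to $W\times I$. This is an equivalence $M_1\sim M_2$ with
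$$q_1M_1=L_1,\qquad q_2M_2=L_2,\qquad q_1M_2\sim L_1,\qquad q_2M_1\sim L_2.$$
Choose a compact subsurface $V\subset W$ over which this equivalence takes place. Arrange that $\partial V$ misses the discrete sets $q_k^{-1}(Z_k)$, and discard the components that miss the links. Then $(\hat V,M_1)=(\hat V,M_2)$. We claim that this pair is a reduction of both $(\hat F_1,L_1)$ and $(\hat F_2,L_2)$.

The link $M_2$ lies over $q_2^{-1}(F_2)$. Remove from $V$ small discs around the finitely many points of $V\cap q_2^{-1}(Z_2)$, and call the result $V'$. Then $M_2$ lies over $V'$, and $\hat V'=\hat V$. The surface $W\setminus q_2^{-1}(Z_2)$ is $q_2^{-1}(F_2)$ with collars attached. Shrinking the collars gives an embedding $r:V'\to q_2^{-1}(F_2)$ that fixes the projection of $M_2$.

Now $q_1$ is injective on $q_2^{-1}(F_2)$, because $p_2$ is injective on $F_2$. Hence $q_1r$ embeds $V'$ in $\Sigma_1\subset\hat F_1$, and takes $M_2$ to $q_1M_2\sim L_1$. Thus $(\hat V,M_2)$ is a reduction of $(\hat F_1,L_1)$. By symmetry, $(\hat V,M_1)$ is a reduction of $(\hat F_2,L_2)$. \qed

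From now on $\mathcal M$ consists of the $\Delta$-move.

\head{Theorem 1} (Nikonov \cite{N2}). {\em Two links in the same thickened surface are $\Delta$-equivalent there if and only if their systems agree after moving the base points. Every system is the system of a link.}

\head{Theorem 2.} {\em Let $L$ and $L'$ be virtual links with any number of components.
\begin{enumerate}
\item The system $S(L)$ is well defined, and $S(L)=S(L')$ if and only if $L$ and $L'$ are related by $\Delta$-moves. The values of $S$ are exactly the irreducible systems.
\item $S(L)$ determines $\Lambda(L)$ and every Vassiliev invariant of order one. If $K$ is a knot with $S(K)=(\Sigma,\kappa,\sum n_xx)$, then
$$J(K)=\sum_{x\cdot\kappa\ {\rm odd}}n_x ,$$
where the dot denotes intersection number. The writhe polynomial is $\sum n_x(t^{x\cdot\kappa}-1)$, up to the convention $t\leftrightarrow t^{-1}$.
\item Let $L^*$ be obtained by switching all crossings of $L$. If $S(L)=(\Sigma,\kappa,P)$, then $S(L^*)=(\Sigma,\kappa,-P^*)$. Hence $L$ is $\Delta$-equivalent to $L^*$ if and only if these systems are isomorphic.
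\item The total genus of the surface of $S(L)$ is the least total genus of a surface supporting a link $\Delta$-equivalent to $L$. In particular, $L$ is $\Delta$-equivalent to a classical link if and only if this surface is a union of spheres.
\item There is an algorithm that computes $S(L)$ from a diagram, and an algorithm that decides whether $S(L)=S(L')$.
\end{enumerate}}

\head{Remark.} If $J(K)\ne0$, then some $x\cdot\kappa$ is non-zero, so $\Sigma$ has positive genus. Also $x^*\cdot\kappa=-x\cdot\kappa$, so $J(K^*)=-J(K)$. These are Kauffman's criteria for knots. On a sphere, $P$ is just the table of linking numbers, as in \cite{MN}.

\head{Proof of Theorem 1.} We include a short proof. It uses the case $k=1$ of Habiro's Theorems 4.3 and 4.7 in \cite{Hab}, which says the following.

\begin{quote}{\em Make crossing changes along finitely many disjoint cords of a link in an oriented $3$-manifold. Up to isotopy and $\Delta$-moves, the result depends only on the signed sum of the homotopy classes of the unoriented cords.}\end{quote}

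We have already checked invariance, and (\ref{cc}) shows that every system is realized. Suppose that the systems of $L$ and $L'$ agree after moving the base points along paths $\eta_i$. Then there is a homotopy from $L$ to $L'$ in which the base points trace these paths. A generic such homotopy consists of isotopies and finitely many crossing changes. Carry the cords of these changes back to $L$ and make them disjoint. This exhibits $L'$, up to isotopy, as the result of crossing changes on $L$ with signs $\epsilon_r$ along disjoint cords of classes $x_r$.

By (\ref{cc}), $\sum\epsilon_r(x_r+x_r^*)=0$ in $A$. The elements $x+x^*$ belonging to different non-trivial orbits of $*$ are non-zero and have disjoint supports. Hence the signs in each such orbit add up to zero, and by Habiro's result the corresponding cords may be omitted. The remaining cords have trivial class, so they can be replaced by tiny cords parallel to $L$. Crossing changes along these tie at most local knots, which $\Delta$-moves undo \cite{MN}. \qed

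\head{Proof of Theorem 2.}

1. By Theorem 1, pairs correspond bijectively to isomorphism classes of systems. By Theorem 0, it remains to check that the two notions of reduction correspond.

If $L\sim L_1$ and $L_1$ lies over $F$, then $F$ carries the system of $L_1$. Computing $P(L_1)$ in $F^+$ shows that the reduced system is the system of $(\hat F,L_1)$.

Conversely, suppose that $F$ carries the system $(\Sigma,\kappa,P)$ of $L$. Choose a link $L_0$ over $F$ that represents $\kappa$, and write
$$P-P(L_0)=\sum m_x(x+x^*),$$
with one term for each non-trivial orbit. If $m_x\ne0$, then $x$ occurs in $P$ or in $P(L_0)$, so $x$ is represented in $F$. We can therefore make crossing changes on $L_0$, along cords over $F$, to obtain a link $L_1$ over $F$ with $P(L_1)=P$. Theorem 1 gives $L_1\sim L$. Thus the given reduction of the system is the system of a reduction of the pair.

2. By part 1, we need only show that the invariants in question are unchanged by a $\Delta$-move. Recall from \cite{K04} that $\Lambda(L)=\{L\}/\sum_O A^{w(L^O)}$. Here $A$ is the bracket variable, $O$ runs over the orientations of $L$, and $w$ is the writhe. The binary bracket $\{L\}$ is a sum over the $2$-colourings in which the colour changes at each passage through a classical crossing. A $\Delta$-move preserves every writhe. For each colouring it exchanges the two colours on both strands at each of the three crossings, which leaves the vertex weights unchanged. So $\Lambda$ is preserved.

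Let $v$ have order one, and let $D$ and $D'$ differ by a $\Delta$-move. Switch one of its three crossings in both diagrams, obtaining $D_1$ and $D_1'$. These differ by a third Reidemeister move, so $v(D_1)=v(D_1')$. The differences $v(D)-v(D_1)$ and $v(D')-v(D_1')$ do not depend on the types of the other crossings. We may thus compute them with the third strand on top, where they are equal. Hence $v(D)=v(D')$.

Finally, smoothing a crossing $c$ of a knot gives two loops, with homology classes $x_c$ and $\kappa-x_c$. Their intersection number $x_c\cdot\kappa$ is the index of $c$, up to a sign convention. Modulo two it counts the crossings met between the two appearances of $c$. This proves both formulas.

3. Switching a crossing reverses its sign and its cord. The same subsurfaces carry $P$ and $-P^*$, so irreducibility is preserved.

4. Every pair in the virtual $\Delta$-class of $L$ reduces to the irreducible one, and reductions do not raise genus. A link over a union of spheres is classical.

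Part 5 is proved in Section 5.1. \qed

\section{Examples}

The virtual trefoil has a diagram on the torus with two positive crossings, of indices $1$ and $-1$. Its class $\kappa$ is thus primitive and is represented by a simple curve. Hence $P=x+x^*$ with $x\cdot\kappa=1$. This system is irreducible, and we read off $J=2$.

The other examples come from one construction. Fix a disc $U\subset\Sigma$ containing points $p$ and $q$, and let $m$ be a loop at $q$ that circles $p$ once inside $U$. For $\beta\in\pi_1(\Sigma\setminus p,q)$, form the two-strand braid in $\Sigma\times[\frac13,\frac23]$ with one strand vertical over $p$ and the other following $\beta$. Close it at the top and at the bottom with a segment from $p$ to $q$ in $U$. Call the resulting knot $K(\beta)$. We use two facts.

\begin{enumerate}
\item[(i)] If $\beta$ lies in a planar subsurface containing $U$, then $K(\beta)$ is the virtual unknot. This is because a sphere with one puncture is simply connected.
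\item[(ii)] Let $\beta=\prod_r h_rmh_r^{-1}$. Shrinking the $r$-th copy of $m$ across $p$ deletes the $r$-th factor. It is a crossing change along a cord of class $h_r^{\pm1}$, and its sign does not depend on $r$. By (\ref{cc}), $K(\beta)$ has $\kappa=1$ and $P=\epsilon\sum_r(h_r+h_r^{-1})$ for a fixed sign $\epsilon$.
\end{enumerate}

On the torus, with standard generators $a$ and $b$, place $K(ama^{-1})$ above $K(bmb^{-1})$ to form a link $L$. By (i), each component is a virtual unknot. The link comes from the unlink by switching self-crossings. These crossings are even, since both components are null-homologous, and switching an even self-crossing multiplies the numerator and denominator of $\Lambda$ by the same factor. Thus $\Lambda(L)=1$. However, $P$ contains $a$ in $X_{11}$ and $b$ in $X_{22}$. Since $a\cdot b\ne0$, the system is irreducible. So $L$ is non-classical, even modulo $\Delta$-moves.

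For classical knots, $C_{k+1}$-equivalence is the same as agreement of all Vassiliev invariants of order at most $k$ \cite{Hab}. The next family shows that this fails for virtual knots at every order $k\geq1$. It uses an iterated commutator, as do the classical constructions of $n$-trivial knots \cite{Oh}.

\head{Theorem 3.} {\em For each $d\ge2$ there is a virtual knot $K_d$ on which all Vassiliev invariants of order less than $d$ take the same values as on the unknot, while the surface of $S(K_d)$ has genus $d$. This knot is $\Delta$-equivalent neither to a classical knot nor to its mirror image.}

\head{Proof.} Let $Q$ be a planar surface containing $U$, with boundary circles $b_1^+,b_1^-,\dots,b_d^+,b_d^-$. Join $q$ to these circles by arcs that miss $p$, meet only at $q$, and leave $U$ in the listed cyclic order. Let $y_i^\pm$ be the loop that runs out along the arc to $b_i^\pm$, goes around that circle and returns. Glue $b_i^+$ to $b_i^-$, obtaining a curve $b_i$ in a closed surface $\Sigma$ of genus $d$. We glue so that the two arcs to $b_i^\pm$ form a loop $a_i$. Note that $U\cup a_1\cup\dots\cup a_d$ has a planar neighbourhood.

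Put $w=[\,\cdots[[y_1^+,y_2^+],y_3^+],\dots,y_d^+]$. It is non-trivial in $\pi_1Q$, and hence in $\pi_1\Sigma$. Let $h_0=w$, and let $h_1,\dots,h_{2d}$ be the conjugates $ywy^{-1}$, with $y$ running over the $y_i^\pm$. Define $K_d=K(\beta)$, where
$$\beta=\prod_{r=0}^{2d}h_rmh_r^{-1}\ \prod_{i=1}^d a_ima_i^{-1}.$$

By (ii), some diagram of $K_d$ has $d$ crossings whose switches delete the last $d$ factors. Switch a non-empty set $T$ of them, and choose $i\in T$. The new knot misses $b_i$, so we may cut along $b_i$ and cap. This kills $y_i^+$, and with it every $h_r$. What is left of $\beta$ is $m^{2d+1}\prod_{j\notin T}a_jma_j^{-1}$, which gives the unknot by (i). The alternating sum over all $T$ now proves the statement about Vassiliev invariants.

By (ii), the classes occurring in $P$ are the $h_r^{\pm1}$ and the $a_i^{\pm1}$, and all the coefficients have the same sign. Suppose there were a proper reduction. A subsurface carrying the system of a knot is connected, so it would have smaller genus and would miss an essential simple closed curve $c$. Then all the $h_r$ and $a_i$ would fix a common vertex $u$ of the Bass--Serre tree dual to $c$.

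The element $w$ fixes no edge of this tree. Otherwise it would be conjugate to a power of $c$, and $c$ could be moved off all the $b_i$. Then $w$ would be freely homotopic in $Q$ to a non-zero power of an essential simple curve of $Q$. In a planar surface such a power is non-zero in homology, whereas $w$ is a commutator.

Hence $u$ is the only vertex fixed by $w$. Since $ywy^{-1}$ also fixes $u$, each $y=y_i^\pm$ fixes $u$. But the $y_i^\pm$ and the $a_i$ generate $\pi_1\Sigma$, which fixes no vertex. This contradiction shows that the system is irreducible. The coefficients of $P$ and of $-P^*$ have opposite signs, so parts 3 and 4 of Theorem 2 complete the proof. \qed

\section{Generalizations and Algorithms}

By Theorem 3, no bounded order of Vassiliev invariants determines $S$. Replacing the sum over crossings by sums over tuples of crossings shows that all orders together do.

\head{Theorem 4.} {\em If all Vassiliev invariants agree on two virtual links, then the links are $\Delta$-equivalent.}

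\head{Proof.} A {\em $k$-marked curve} consists of $(\Sigma,\kappa)$ and an ordered $k$-tuple of classes in $X$. Isomorphism and reduction are defined as for systems, except that no entries are merged or omitted. Equal entries stay equal under reduction, and trivial entries stay trivial. Homotopies of curves with attached cords lift to coverings. So the proof of Theorem 0, with such homotopies in place of $\sim$, shows that each marked curve has a unique irreducible descendant $[x_1,\dots,x_k]$.

Take the free abelian group on the irreducible $k$-marked curves, and set those with a trivial entry equal to zero. For a link with $P=\sum n_xx$, define
$$v_k(L)=\sum n_{x_1}\cdots n_{x_k}\,[x_1,\dots,x_k].$$
If $L$ lies over $F$, expanding this sum over tuples of crossings gives the same terms in $\Sigma$ and in $\hat F$. Thus $v_k$ is an invariant of virtual links, and it can be computed from $S(L)$. For fixed $\kappa$ it is a polynomial of degree at most $k$ in $P$. By (\ref{cc}), it is a Vassiliev invariant of order at most $k$.

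Suppose that $v_k(L)=v_k(L')$ for all $k\ge0$. Let $P=\sum n_xx$ and $P'=\sum n'_xx$ belong to the irreducible systems. Let $x_1,\dots,x_N$ be the classes occurring in $P$. We may assume that at most $N$ classes occur in $P'$. For positive integers $e_1,\dots,e_N$, let $T_e$ be the marked curve that lists each $x_r$ in turn $e_r$ times. It is irreducible.

A tuple of classes from $P'$ that reduces to $T_e$ has at least $N$ distinct entries. It therefore uses every class of $P'$, and is already irreducible. So the coefficient of $T_e$ in the invariant of $L'$ is
$$\sum_\phi\ \prod_{r=1}^N\big(n'_{\phi(x_r)}\big)^{e_r}.$$
Here $\phi$ runs over the bijections between the supports of $P$ and $P'$ that are induced by isomorphisms $(\Sigma,\kappa)\to(\Sigma',\kappa')$. The same formula holds for $L$, and there the identity is one of the bijections. The functions $e\mapsto\prod\lambda_r^{e_r}$, for distinct $\lambda\in(\Z\setminus0)^N$, are linearly independent. Hence some $\phi$ satisfies $n'_{\phi(x_r)}=n_{x_r}$ for all $r$. This says that $S(L)=S(L')$. \qed

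\subsection{Computing and Comparing Systems}

We now prove part 5 of Theorem 2. We make no claim about running time. Two decision procedures will be quoted. Solvability of a single quadratic equation in any number of integer unknowns is decidable \cite{GS}. Solvability of a finite system of equations, with constants, in a central extension of a hyperbolic group is decidable \cite{Li}.

\head{Comparing.} The labels of the link components match up the components of the two surfaces. So we may assume that both systems lie on one connected surface, with all base points equal and with fundamental group $\pi$. Try each of the finitely many matchings $g\leftrightarrow g'$ of the terms of $P$ and $P'$ that respect indices and coefficients. We must decide whether there are an orientation-preserving automorphism $\phi$ of $\pi$ and elements $\eta_i\in\pi$ such that
\begin{equation}\label{iso}
\phi(\kappa_i)=\eta_i\kappa_i'\eta_i^{-1},\qquad
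\phi(g)=\eta_i\,\sigma_g\,g'\,\tau_g\,\eta_j^{-1}\quad(g\in X_{ij}).
\end{equation}
Here $\sigma_g\in\langle\kappa_i'\rangle$ and $\tau_g\in\langle\kappa_j'\rangle$ are further unknowns, with $\tau_g=\sigma_g^{-1}$ when $i=j$. The case in which $\phi$ and the $\eta_i$ are fixed to be the identity tests equality in $X$, which is needed to collect terms.

On the sphere there is nothing to decide. On the torus, (\ref{iso}) is a system of linear equations in integers. After solving it, we are left with the single quadratic equation $\det\phi=1$, and \cite{GS} applies.

In higher genus, centralizers of non-trivial elements are cyclic. If $\kappa'_i\ne1$, let $e$ be the largest integer for which $\kappa'_i$ is an $e$-th power. It is computable, since hyperbolic length bounds it and each candidate is an equation in $\pi$. Then $\sigma\in\langle\kappa'_i\rangle$ if and only if $\sigma=y^e$ for some $y$ commuting with $\kappa'_i$. If $\kappa'_i=1$, the condition is $\sigma=1$. So the membership conditions are equations.

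To handle $\phi$, use the central extension
$$E=\Big\langle a_r,b_r,z\ \Big|\ \prod_r[a_r,b_r]=z,\ \ z\ {\rm central}\Big\rangle$$
of $\pi$. Elements $\alpha_r,\beta_r\in E$ satisfy $\prod[\alpha_r,\beta_r]=z$ exactly when $a_r\mapsto\alpha_r$, $b_r\mapsto\beta_r$ defines an endomorphism of $\pi$ of degree one. Such an endomorphism is onto, and $\pi$ is Hopfian, so it is an orientation-preserving automorphism. The centre of $E$ is $\langle z\rangle$. Thus each equation in $\pi$ becomes an equation in $E$ with an extra unknown factor, required to commute with the generators. We have obtained a finite system of equations in $E$, and \cite{Li} applies.

\head{Reducing.} Let $\Gamma$ be the graph with a vertex for each link component, a loop for each $\kappa_i$, and an edge for each class occurring in $P$. Representing paths map $\Gamma$ to $\Sigma$. A proper reduction exists if and only if one of the following holds.
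\begin{enumerate}
\item[(a)] $\Gamma$ can be homotoped off an essential simple closed curve.
\item[(b)] Some component of $\Gamma$ is null-homotopic and lies in the same component of $\Sigma$ as another component of $\Gamma$.
\end{enumerate}
Each condition clearly gives a proper reduction. Conversely, let $F$ give one. If a boundary circle of $F$ is essential, (a) holds. If not, consider a component of $\Sigma$ that contains a complementary region other than a disc. It contains a component of $F$ lying in a disc. Either (b) holds there, or that is the only component of $F$ there. In the latter case the component of $\Sigma$ has positive genus, and (a) holds.

Condition (b) is a word problem. On a torus, (a) says that the loops of $\Gamma$ span a subgroup of rank at most one. In higher genus we use Serre's lemma \cite[I.6.5]{Se}: a finitely generated group acting on a tree without inversions fixes a vertex if its generators and their pairwise products each do. List generators and their pairwise products for each component of $\Gamma$. Then (a) holds exactly when some essential simple closed curve has geometric intersection number zero with every listed curve. Equivalently, the closed geodesics of the non-trivial listed curves fail to cut the surface into discs. This can be checked by drawing them exactly in a hyperbolic structure with algebraic holonomy.

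When a proper reduction exists, we find one by enumerating subsurfaces with a complementary region other than a disc, together with diagrams on them, and applying the comparison algorithm. Each proper reduction raises $\chi$, so after finitely many steps we arrive at $S(L)$. This completes the proof of Theorem 2. \qed

\end{document}
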